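# When drift makes the roughness exponent of the Kardar-Parisi-Zhang equation equal to its growth exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional Kardar-Parisi-Zhang equation with drift $v$ is studied on an interval whose ends are held at fixed height. Pruessner found that these conditions make the roughness and growth exponents of the Edwards-Wilkinson equation coincide, and predicted the same for the nonlinear equation. It is proved here that the fluctuations about the mean profile saturate with $\alpha=\beta=1/3$, $z=1$ if and only if $v^2>2\lambda F$, where $\lambda$ is the nonlinearity and $F$ is the growth velocity of a flat interface. The Family-Vicsek scaling function and the local height statistics are determined for all $v$ and $F$.

## Introduction

The Kardar-Parisi-Zhang (KPZ) equation [1] is the standard nonlinear model of a growing surface. On the infinite line its long-time behavior is a matter of theorems. Much less is established when the height is held fixed at a boundary.

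Pruessner [2] solved the linear Edwards-Wilkinson (EW) equation with drift and fixed boundaries and obtained $\alpha=\beta=1/4$, $z=1$ (see [3] for Neumann boundaries). He argued that any drift should give $\alpha=\beta$ and $z=1$ in any model whose original $z$ exceeds one. For KPZ he reported that preliminary numerical tests did not fully bear this out.

The value $1/3$ had been proposed for the anchored Toom interface by Derrida, Lebowitz, Speer and Spohn [4,5]. Barkema, Ferrari, Lebowitz and Spohn [6] later predicted Airy$_1$ statistics for that interface. Shapira and Wiese [7] state the exponent $1/3$ for the anchored KPZ equation with vanishing mean height. These results rest on scaling arguments and simulations. Exact identities exist for integrable particle systems with a wall [8]. The much-studied open and half-space KPZ equations prescribe the boundary slope rather than the height [9], and comparisons between half-space and full-space models appear in [10]. I know of no proof of the prediction of [2] for the KPZ equation itself.

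Such a proof is given below, together with the exact range of validity. Drift turns out to be neither necessary nor sufficient for the effect.

## The KPZ equation with drift

The height $\phi(x,t)$, $x\in[0,L]$, obeys

$$\partial_t\phi=D\,\partial_x^2\phi+\tfrac{\lambda}{2}(\partial_x\phi)^2-v\,\partial_x\phi+f+\eta ,\tag{1}$$

where $\lambda\neq0$ and $\eta$ is Gaussian white noise of strength $\Gamma^2$. By reflection one may take $v\ge0$. The height vanishes on the boundary $\Sigma$, which has three sides: the initial line $t=0$ and the walls $x=0$ and $x=L$. The bare force $f$ requires renormalization. It is therefore traded for $F$, the asymptotic velocity of a flat interface on the infinite line.

With $\overline{A}$ the spatial average and $\langle A\rangle$ the noise average, the roughness used in [2] is

$$w^2=\big\langle\overline{\phi^2}-\overline{\phi}^{\,2}\big\rangle=\tilde w^2+\Big(\overline{\langle\phi\rangle^2}-\overline{\langle\phi\rangle}^{\,2}\Big).\tag{2}$$

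Here $\tilde w^2$ is the roughness of $\phi-\langle\phi\rangle$. For EW the two agree. The exponents are defined by Family-Vicsek scaling [11], $\tilde w^2\simeq L^{2\alpha}\mathcal G(t/L^z)$, where $\mathcal G(\tau)\propto\tau^{2\beta}$ for small $\tau$ and $\mathcal G$ has a finite positive limit at large $\tau$.

## Dimensional analysis

The parameters supply a length $(2D)^3/(\lambda\Gamma)^2$, a time $(2D)^5/(\lambda\Gamma)^4$ and a height $2D/\lambda$. Dimensional analysis therefore fixes no exponent, but it allows the choice $2D=\lambda=\Gamma=1$. As usual, (1) is understood in the Cole-Hopf sense, $\phi=\ln Z$, with the Itô equation

$$\partial_tZ=\tfrac12\partial_x^2Z-v\,\partial_xZ+\big(F+\tfrac1{24}\big)Z+\eta Z,\qquad Z=1\text{ on }\Sigma .\tag{3}$$

See [12] for the solution theory with boundaries. With periodic boundaries, $v$ and $F$ can be transformed away, which leaves the familiar values

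$$\alpha=1/2\qquad\beta=1/3\qquad z=3/2\qquad\text{(standard KPZ).}$$

Fixed boundaries obstruct both transformations.

## Coarse graining

For points $p=(y,s)$ and $q=(x,t)$ with time lag $T=t-s>0$, define

$$R(q|p)=FT-\frac{(x-y-vT)^2}{2T},\qquad\Phi(q)=\sup_{p\in\Sigma}R(q|p).\tag{4}$$

This is the Hopf-Lax formula for the macroscopic profile. Call the maximizer $p_*=(y_*,s_*)$, and call $T_*=t-s_*$ the age at $q$. Put

$$u=\sqrt{\max(v^2-2F,\,0)} .$$

On a wall the best lag is $\min(|x-y|/u,\,t)$. On the initial line the unconstrained optimum is $y=x-vt$. Comparing the three sides produces two fronts:

- For $F\ge0$, they lie at $x_1=ut$ and $x_2=vt$.
- For $F<0$, they lie at $x_1=\frac12(u+v)\hat t$ and $x_2=L-\frac12(u-v)\hat t$, where $\hat t=\min(t,L/u)$.

| Region | $F\ge0$ | $F<0$ | $y_*$ | $T_*$ | $\Phi$ |
|---|---|---|---|---|---|
| left facet | $x<x_1$ | $x<x_1$ | $0$ | $x/u$ | $(v-u)x$ |
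| fan | $x_1<x<x_2$ | absent | $0$ | $t$ | $Ft-(x-vt)^2/2t$ |
| plateau | $x>x_2$ | $x_1<x<x_2$ | $x-vt$ | $t$ | $Ft$ |
| right facet | absent | $x>x_2$ | $L$ | $(L-x)/u$ | $-(u+v)(L-x)$ |

So far $\Phi$ is only a definition. Its relation to $\phi$ is part of what has to be proved.

## KPZ with drift and fixed boundaries

Let $\chi_1$ and $\chi_2$ be the GOE and GUE Tracy-Widom variables [13]. Let $\mathcal A_1$ and $\mathcal A_2$ be the Airy processes, whose marginals are $\chi_1/2$ and $\chi_2$. Set

$$\kappa_1=\tfrac14\operatorname{Var}\chi_1\approx0.402,\qquad\kappa_2=2^{-2/3}\operatorname{Var}\chi_2\approx0.512 .$$

**Theorem.** *Fix $v\ge0$ and $F$. Let $L\to\infty$ with $t/L\to\tau\in(0,\infty)$. If $u>0$, the value $\tau=\infty$ is also allowed.*

*(i) Let $x/L\to\zeta\in(0,1)$, where $\zeta$ is not the limit of $x_1/L$ or $x_2/L$. Then, in finite-dimensional distributions and in all joint moments,*

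$$\frac{(\phi-\Phi)(x+\xi T_*^{2/3},\,t)}{T_*^{1/3}}\;\longrightarrow\;\begin{cases}\mathcal A_1(\xi/2)&\text{outside the fan,}\\[2pt] 2^{-1/3}\mathcal A_2(2^{-1/3}\xi)&\text{in the fan.}\end{cases}$$

*(ii) Let $\theta(\zeta)=\lim T_*/L$. Let $\kappa(\zeta)$ equal $\kappa_2$ in the fan and $\kappa_1$ elsewhere. Then*

$$\tilde w^2/L^{2/3}\longrightarrow\mathcal G(\tau)=\int_0^1\kappa\,\theta^{2/3}\,d\zeta .$$

*(iii) If $F=0$, then*

$$w^2/L^{2/3}\longrightarrow\mathcal G(\tau)+\tfrac14\langle\chi_1\rangle^2\Big[\int_0^1\theta^{2/3}d\zeta-\Big(\int_0^1\theta^{1/3}d\zeta\Big)^2\Big].$$

*If $F\ne0$ and $u>0$, then $w^2/L^2$ tends to the limiting spatial variance of $\Phi/L$, which is positive.*

The case $\tau=\infty$ includes sending $t\to\infty$ before $L\to\infty$.

The integral in (ii) is elementary. For $F\ge0$, with $\zeta_1=\min(u\tau,1)$ and $\zeta_2=\min(v\tau,1)$,

$$\mathcal G(\tau)=\tfrac35\kappa_1u^{-2/3}\zeta_1^{5/3}+\tau^{2/3}\big[\kappa_2(\zeta_2-\zeta_1)+\kappa_1(1-\zeta_2)\big].\tag{5}$$

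The first term is absent if $u=0$, and the second is absent if $\tau=\infty$. For $F<0$, with $\hat\tau=\min(\tau,1/u)$,

$$\mathcal G(\tau)=\kappa_1\hat\tau^{2/3}\big[1-(1-\tfrac35S)\,u\hat\tau\big],\qquad S=\Big(\frac{u+v}{2u}\Big)^{5/3}+\Big(\frac{u-v}{2u}\Big)^{5/3}.\tag{6}$$

In all cases $\mathcal G\sim\kappa_1\tau^{2/3}$ as $\tau\to0$. If $u>0$, then $\mathcal G$ is constant for $\tau\ge1/u$. In the original units this gives

$$\alpha=1/3\qquad\beta=1/3\qquad z=1\qquad\text{(KPZ with fixed boundaries, }v^2>2\lambda F).\tag{7}$$

If $u=0$, then $\mathcal G\ge\kappa_1\tau^{2/3}$ for every $\tau$. The roughness does not saturate on the time scale $L$, and (7) fails.

The proof traps $Z$ between two solutions on the infinite line. Constants $c,C$ may depend on $v,F,\tau$, the size $L$ is large, and $\epsilon=10^{-3}$. The observation point is $q=(x,t)$. Other points are written $p=(y,s)$ and $q'=(x',t')$, and $T$ denotes a time lag.

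### Results for the infinite line

Let $K(q'|p)$ be the Green function of (3) on the whole line, and put

$$K_0=(2\pi T)^{-1/2}e^{R},\qquad N=e^{-T/24}K/K_0 .$$

Let $h(x,T)$ be the logarithm of the whole-line solution with $v=F=0$, started either from $1$ (flat) or from a delta function (narrow wedge). Three known results are used.

**(A)** [14, Secs. 2 and 3] $K$ is continuous and positive, obeys the Chapman-Kolmogorov relation, and generates solutions by superposition. The law of $N$ is invariant under translations, Galilean shears and time reversal. The suprema of $N$ and $1/N$, over $|x'|,|y|\le M$ and times in a fixed bounded interval, have a positive moment that grows at most as a power of $M$.

**(B)** [15] For both initial conditions, $P(|h(0,T)|>mT^{1/3})\le Ce^{-cm}$ for all $m\ge0$ and all large $T$.

**(C)** [16] As $T\to\infty$, the process $T^{-1/3}h(\xi T^{2/3},T)$ converges in law. The limit is $\mathcal A_1(\xi/2)$ for flat data and $2^{-1/3}\mathcal A_2(2^{-1/3}\xi)-\xi^2/2$ for the narrow wedge. Both Airy processes are stationary, and their covariances vanish at large separation [17].

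### Two tools

A *solution in the strip* is a continuous adapted field, with second moments bounded on bounded time intervals, that satisfies the differential equation in (3) for $0<x'<L$. An example is $K(\cdot|p)$ with $p$ outside the closed strip, extended by zero before the time of $p$.

**Lemma 1.** *Let $U$ be a solution in the strip between two fixed times. On the event that $U\ge0$ initially and on both walls, $U\ge0$ throughout, almost surely.*

*Proof.* Let $U_k$ have the same initial and boundary values as $U$, with the noise projected onto the first $k$ sine modes, $\eta_k=\sum_{j\le k}e_j(x')\dot B_j$. The field $U_k\exp(-\sum_{j\le k}e_jB_j)$ solves a classical parabolic equation with continuous coefficients. Hence $U_k$ obeys the maximum principle for each realization.

With $G$ the deterministic Dirichlet propagator,

$$U-U_k=\iint G\,(U-U_k)\,\eta_k+\iint G\,U\,(\eta-\eta_k).$$

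The mean square of the last term is uniformly bounded and tends to zero. That of the first term is at most $\iint G^2\langle(U-U_k)^2\rangle$. Gronwall's inequality gives $U_k\to U$ in mean square at every point, and continuity of $U$ completes the proof. ∎

In particular $Z\ge0$. The inequalities derived below hold almost surely for each choice of points. By Fubini's theorem they may be integrated.

**Lemma 2.** *Let $\omega=L+|x'|+|y|+|t'-t|+|s-t|$ and*

$$\Xi=\sup_{p,q'}\frac{|\ln(K/K_0)(q'|p)|}{\omega^{\epsilon/2}(1+T^{1/3})}.$$

*Then $P(\Xi>m)\le C\exp(-cmL^{\epsilon/2})$ for $m\ge1$.*

*Proof.* Fix a large $T_0$. Apply Markov's inequality to (A), and sum over dyadic $M$ and unit time intervals. For a sufficiently large power $A$, the variable

$$\Lambda=\sup_{T\le T_0}\omega^{-A}\max(N,1/N)$$

then satisfies $P(\Lambda>l)\le Cl^{-c}$. This settles bounded lags.

Now let $q'$ have lag $T\ge2$ from $p$. Let $q''$ be later than $q'$ by a time in $[1,2]$, and within horizontal distance $2$ of the line through $p$ and $q'$. The Chapman-Kolmogorov relation at time $t'-1$ gives

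$$N(q'|p)=\int g'(z)N(q'|z)N(z|p)\,dz,\qquad N(q''|p)=\int g''(z)N(q''|z)N(z|p)\,dz .$$

Here $g'$ and $g''$ are Brownian bridge densities, with centres at most $2$ apart. Their inverse variances are $1+1/(T-1)$ and a number between $1/3$ and $1/2+1/(T-1)$. Thus $g'/g''\le Ce^{-(z-\bar z)^2/8}$, where $\bar z$ is the centre of $g'$. This decay absorbs the polynomial growth of $N(q'|z)/N(q''|z)$, so

$$N(q'|p)\le C\Lambda^2\omega^{2A}N(q''|p).$$

The same argument applies at the lower endpoint. Extend or shorten the segment $pq'$ at both ends, to points of $\mathbb Z^2$. For $T>T_0$ this bounds $\ln N(q'|p)$ above and below by its values at lattice pairs with lags within $4$ of $T$, up to $C(1+|\ln\Lambda|+\ln\omega)$.

For a lattice pair, (B) and shear invariance give

$$P\big(|\ln(K/K_0)|>cm\omega^{\epsilon/2}T^{1/3}\big)\le C\exp(-c'm\omega^{\epsilon/2}).$$

The number of pairs with $\omega\le W$ is $O(W^4)$, so a union bound finishes the proof. ∎

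Call $\{\Xi\le1\}$ the *good event*. On it, for points within $CL$ of $q$,

$$|\ln(K/K_0)|\le E(T):=L^\epsilon(1+T^{1/3}).\tag{8}$$

### Rough bounds

**Upper bound.** Place sources at $(-1,j)$ and $(L+1,j)$ for integers $-1\le j<t$, and at $(j,-1)$ for integers $0\le j\le L$. Each point of $\Sigma$ up to time $t$ has a source at horizontal distance at most $1$ and lag between $1$ and $2$. Let $T_p$ be the lag from a source $p$ to $q$, and put $A_p=\exp[Cm(L+T_p)^\epsilon]$. On $\{\Xi\le m\}$ the sum $\sum_pA_pK(\cdot|p)$ is at least $1$ on $\Sigma$. By Lemma 1 it dominates $Z$.

If $\hat p$ is the point of $\Sigma$ nearest to $p$, then $K_0(q|p)\le Ce^{R(q|\hat p)}$. Indeed, moving a source one unit outward from a wall changes $R$ by at most $v-1/(2T_p)$, which also controls the prefactor at small lags. For sources at time $-1$ the lag exceeds $cL$, so $R$ changes by $O(1)$. Hence

$$Z(q)\le\sum_pA_pK(q|p)\le\sum_p\exp\!\big[R(q|\hat p)+Cm(L+T_p)^{1/3+\epsilon}\big].\tag{9}$$

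Lags larger than $CL$ occur only if $u>0$, and then

$$R(q|\hat p)\le vL-u^2T/2 ,\tag{10}$$

where $T$ is the lag from $\hat p$. On the good event, (9) therefore gives $\phi(q)\le\Phi(q)+L^{1/3+2\epsilon}$. In general it gives $\phi(q)\le Cm^2L$.

**Lower bound near $\Sigma$.** Let $t-CL\le t'\le t$, and take the source $p=(-1,t'-1)$. On $\{\Xi\le m\}$, the solution $K(\cdot|p)$ is at most $e^{CmL^\epsilon}$ in the strip up to time $t'$, and it vanishes at time $t'-1$. Lemma 1, applied from time $\max(t'-1,0)$, gives

$$\phi(q')\ge-C(1+x'^2)-CmL^\epsilon .\tag{11}$$

The same holds with $L-x'$ in place of $x'$. If $t'\le1$, the source $(x',-1)$ gives (11) without the term $x'^2$. Combining this with the upper bound, in all cases

$$|\phi(q)|\le CL^2(1+\Xi)^2.\tag{12}$$

**Propagation into the bulk.** The mirror charges of the linear problem [2] no longer give an exact solution, because a charge and its image feel different noise. Sufficiently strong images still give an inequality.

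**Lemma 3.** *On the good event, for $\max(0,t-CL)\le s<t'\le t$ and $T=t'-s$,*

$$Z(q')\ge\tfrac12\int_JK(q'|y,s)Z(y,s)\,dy,$$

*where $J$ is the set of $y\in(0,L)$ for which both $x'y$ and $(L-x')(L-y)$ exceed $3TE(T)$.*

*Proof.* Write $E=E(T)$. Let $0\le g\le1$ be continuous and supported in $J$, and put

$$U=\int g(y)Z(y,s)\Big[K(\cdot|y,s)-e^{2E-2vy}K(\cdot|-y,s)-e^{2E+2v(L-y)}K(\cdot|2L-y,s)\Big]dy .$$

From (4),

$$e^{-2vy}K_0(q'|-y,s)=e^{-2x'y/T}K_0(q'|y,s),$$

$$e^{2v(L-y)}K_0(q'|2L-y,s)=e^{-2(L-x')(L-y)/T}K_0(q'|y,s).$$

These identities and (8) show that $U\le0$ on both walls. At time $s$ one has $U=gZ\le Z$ in the strip. Lemma 1 gives $U\le Z$.

At $q'$, each image term is at most $e^{4E-6E}\le1/4$ times the direct term. Letting $g$ increase to the indicator of $J$ proves the claim. ∎

**Lemma 4.** *Let $p\in\Sigma$ and $t-CL\le s<t'\le t$. Suppose that $T=t'-s\ge L^{-5}$ and that $x'$ is at least $L^{-4}$ from both walls. On the good event,*

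$$\phi(q')\ge R(q'|p)-L^{3\epsilon}(1+T^{1/3}).$$

*Proof.* Divide $[s,t']$ at the times $s+2^{-j}T$ and $t'-2^{-j}T$, for $j=1,2,\dots$, stopping as soon as $2^{-j}T\le L^{-10}$. Label these $O(\ln L)$ times $s_1<s_2<\dots$, and put

$$\sigma_i=\min(s_i-s,\,t'-s_i),\qquad a_i=L^\epsilon(\sigma_i^{1/2}+\sigma_i^{2/3}).$$

At time $s_i$ choose an interval $I_i$ of length $a_i$. It is to lie at least $a_i$ from both walls and within $2a_i$ of the segment $pq'$. This is possible because $a_i\ll L$.

A step of duration $\Delta$ between consecutive $s_i$ has both of its $\sigma$'s in $[\Delta,2\Delta]$. Therefore

$$a_ia_{i+1}\ge L^\epsilon\Delta E(\Delta)>3\Delta E(\Delta),$$

and Lemma 3 applies from $I_i$ to every point of $I_{i+1}$. It also applies to the final step, which ends at $q'$, since there $L^{-4}\Delta^{1/2}>6\Delta$. The interval $I_1$ is within distance $1$ of $\Sigma$, so $Z\ge e^{-CL^\epsilon}$ on it by (11).

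Iterate Lemma 3 and use (8). The length of each interval compensates the prefactor $(2\pi\Delta)^{-1/2}$ of the following step, up to a constant. For a broken line from $p$ to $q'$, with horizontal displacements $\delta_i$ from the straight segment, the values of $R$ sum to

$$R(q'|p)-\sum_i\frac{(\delta_{i+1}-\delta_i)^2}{2\Delta_i}.$$

The step from $p$ to $I_1$ has $R\le1$, so omitting it costs at most $1$. Each step loses at most $CL^{2\epsilon}(1+T^{1/3})$, and there are $O(\ln L)$ steps. ∎

Take $p=p_*$ in Lemma 4. Together with the upper bound, this shows that on the good event

$$|\phi(q)-\Phi(q)|\le L^{1/3+4\epsilon}\qquad\text{for }L^{-4}\le x\le L-L^{-4}.\tag{13}$$

### Comparison with the infinite line

The loss $L^{4\epsilon}$ in (13) becomes harmless if the rough bounds are used only for a short time near $p_*$. Discarding a short piece of a characteristic is the idea behind slow decorrelation [18]. Set

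$$\rho=L^{-0.02},\qquad r=L^{0.7},\qquad n=L^{0.75}.$$

Call $q$ *regular* if $x$ is at least $\rho L$ from each of $0,L,x_1,x_2$. Fix a regular $q$. From now on $q'=(x',t)$ with $|x'-x|\le ML^{2/3}$, for a fixed $M$.

The *characteristic* is the line through $p_*$ and $q$. Let $\nu=(x-y_*)/T_*$ be its speed, and define

$$d(p)=y-y_*-\nu(s-s_*),\qquad\Pi(p)=(v-\nu)(y-y_*)+\big[F+\tfrac12(\nu^2-v^2)\big](s-s_*).$$

Completing the square in (4) gives, for any two points,

$$R(p_2|p_1)=\Pi(p_2)-\Pi(p_1)-\frac{[d(p_2)-d(p_1)]^2}{2T}.\tag{14}$$

Outside the fan, $\Phi(q')=\Pi(q')$, and $\Pi$ vanishes on the side of $\Sigma$ containing $p_*$. In the fan, $\Phi(q')=\Pi(q')-d(q')^2/2t$. Three geometric facts are needed.

**(a)** One has $c\rho L\le T_*\le CL$. Outside the fan, $p_*$ is at least $c\rho L$ from the other two sides of $\Sigma$. Both statements are read off the table. The distance to each wall is affine along the characteristic, so at time $s_*+n$ it is at least $c\rho n\gg r$.

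**(b)** In the fan, $\Pi(y,s)\ge c\rho^2(y+s)$ for $y,s\ge0$. This holds because $v-\nu\ge c\rho$ and $2F+\nu^2-v^2\ge(\nu-u)^2\ge c\rho^2$.

**(c)** If $p\in\Sigma$ and $|p-p_*|\ge r/2$, then $R(q'|p)\le\Phi(q')-L^{0.35}$.

To prove (c), note that moving from $q$ to $q'$ shifts the maximizer by $O(L^{2/3})\ll r$. It therefore suffices to treat $q'=q$, with $r$ and $\rho$ halved. Lags above $CL$ are covered by (10). For the others, (14) gives the deficit $\Phi(q)-R(q|p)=\Pi(p)+d(p)^2/2T$. There are four cases.

- In the fan, the deficit is at least $c\rho^2r$ by (b).
- Outside the fan, for $p$ on the same side as $p_*$, one has $\Pi(p)=0$ and $|d(p)|\ge cr$. The deficit is at least $cL^{0.4}$.
- On the other sides, if $F\ge0$, one has $\Pi(p)\ge0$ and $|d(p)|\ge c\rho L$. The deficit is at least $c\rho^2L$.
- On the other sides, if $F<0$, use that $R(q|p)$ is bounded on the three sides by $(v-u)x$, $Ft$ and $-(u+v)(L-x)$, respectively. At a regular point the largest of these is $\Phi(q)$, and it exceeds the other two by at least $c\rho L$.

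For $j=0$ and $j=n$, let $W_j$ be the following solution on the whole line, started at time $s_*-j$ and driven by the same noise as $Z$. Outside the fan its initial value is $e^\Pi$. In the fan its initial value is $e^\Pi\delta(d)$, a point source on the characteristic.

**Proposition.** *On the good event,*

$$\ln W_0(q')-L^{0.3}\le\phi(q')\le\ln W_n(q')+L^{0.3}.\tag{15}$$

*Proof.* By (14), the product $K_0(p|p_1)e^{\Pi(p_1)}$ equals $e^{\Pi(p)}$ times a normalized Gaussian of variance $T$ in $d(p_1)-d(p)$. The bound $\Xi\le1$ therefore gives

$$\Big|\ln W_j(p)-\Pi(p)+\mathbf 1_{\rm fan}\frac{d(p)^2}{2T}\Big|\le C(L+|y|)^\epsilon T^{1/3}.\tag{16}$$

This holds for all real $y$, where $T\in[1,CL]$ is the time since the start of $W_j$.

*Upper bound.* Consider points $p\in\Sigma$ within distance $r$ of $p_*$. For $W_n$ they have $n/2\le T\le2n$. Outside the fan, $\Pi(p)=0$ by (a). In the fan, $d^2/2T\le C(y+s)r/n\le\Pi(p)$ by (b), since $r/n\ll\rho^2$. In both cases (16) gives $W_n(p)\ge e^{-L^{0.26}}$.

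The rest of $\Sigma$ is covered by those sources in (9) for which $|\hat p-p_*|\ge r/2$. Call these the far sources. Lemma 1 gives

$$Z\le e^{L^{0.26}}W_n+\sum_{p\ \rm far}A_pK(\cdot|p).$$

If $W_n$ starts at a positive time, apply the lemma first up to that time, without $W_n$, and then again from that time on.

At $q'$, the sum is at most $\exp[\Phi(q')-\frac12L^{0.35}]$ by (c), (9) and (10). By (16), $W_n(q')\ge\exp[\Phi(q')-CL^{1/3+\epsilon}]$. The sum is thus smaller than $W_n(q')$, which proves the upper bound.

*Lower bound.* Let $p_1=(y,s_*+n)$ with $|d(p_1)|\le r$. By (a), this point is well inside the strip. In the fan choose $p=p_*$. Otherwise choose $p$ on the same side of $\Sigma$ as $p_*$, with $d(p)=d(p_1)$. The lag from $p$ to $p_1$ is between $n/2$ and $2n$, and

$$R(p_1|p)=\Pi(p_1)-\mathbf 1_{\rm fan}\,d(p_1)^2/2n .$$

Lemma 4 and (16) give $Z(p_1)\ge e^{-L^{0.26}}W_0(p_1)$.

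All these $y$ belong to the set $J$ of Lemma 3, because $\rho L\cdot\rho n=L^{1.71}\gg L^{4/3+\epsilon}$. Hence

$$Z(q')\ge\tfrac12e^{-L^{0.26}}\int_{|d(p_1)|\le r}K(q'|p_1)W_0(p_1)\,dy .$$

The integral over all real $y$ equals $W_0(q')$, which is at least $\exp[\Pi(q')-CL^{1/3+\epsilon}]$ by (16). By (14), (16) and $\Xi\le1$, the omitted part is at most $\exp[\Pi(q')-cL^{0.4}]$. The restricted integral is therefore at least $W_0(q')/2$. ∎

### Proof of the theorem

By (14) and shear invariance, $(\ln W_j-\Pi)(x+\cdot\,,t)$ has the law of $h(\cdot\,,T_*+j)$. The initial condition is the narrow wedge in the fan and flat elsewhere. At the points considered in (i), $n/T_*\to0$ and $L^{0.3}/T_*^{1/3}\to0$. By (C), the two sides of (15), centred by $\Phi$ and rescaled, have the same limit. The joint distribution functions of $\phi$ are squeezed between theirs, up to the probability of the bad event. This proves convergence in law.

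Put $X=(\phi-\Phi)/L^{1/3}$. On the good event, use (15) and (B). On its complement, use (12) and Lemma 2. It follows that every moment of $X$ is bounded uniformly over regular points. Moments therefore converge too, which completes (i).

The non-regular points occupy a fraction $O(\rho)$ of the interval. By (13), with (12) for points within $L^{-4}$ of a wall, their contribution to $\overline{\langle X^2\rangle}$ is at most

$$C\rho L^{8\epsilon}+CL^{-5}L^4+o(1)\longrightarrow0 .$$

Dominated convergence now gives $\overline{\operatorname{Var}X}\to\mathcal G(\tau)$. Since

$$\tilde w^2/L^{2/3}=\overline{\operatorname{Var}X}-\operatorname{Var}\overline X ,$$

it remains to show that $\operatorname{Var}\overline X\to0$.

Divide $[0,L]$ into equal blocks of length asymptotic to $ML^{2/3}$. By convexity, $\operatorname{Var}\overline X$ is at most the mean of the variances of the block averages. Blocks containing non-regular points are negligible, as above. For the other blocks the variances are uniformly bounded. By (i), the variance for the block at $\zeta$ tends to $\theta^{2/3}$ times the variance of the limiting process averaged over a length $M\theta^{-2/3}$. This vanishes as $M\to\infty$, by the decay of the covariances in (C). Part (ii) follows.

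Finally, $\langle\phi\rangle=\Phi+L^{1/3}\langle X\rangle$, and $\overline{\langle X\rangle^2}$ is bounded. If $F=0$, there is no fan and $\Phi=0$, while $\langle X\rangle\to\frac12\langle\chi_1\rangle\theta^{1/3}$ in spatial mean square. If $F\ne0$ and $u>0$, then $\Phi$ dominates, and it contains a facet of nonzero slope and length of order $L$. Inserting these facts into (2) gives (iii). ∎

## Physical explanation

The picture of [2], in which the local roughness reflects the time since the interface left the wall, survives with one change. Next to a fixed boundary the interface has to stop growing, and the nonlinearity lets it do so by tilting. A slope $k$ grows with velocity $F-vk+k^2/2$, which vanishes for $k=v\mp u$. On such a facet disturbances travel with velocity $\pm u$ rather than $v$. The age at distance $x$ from the wall is therefore $x/u$, and the facets cover the system after a time $L/u$.

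For $v^2<2F$ no slope can halt the growth, and the interface lifts away from the boundaries. At $v^2=2F$ a stationary slope exists, but disturbances on it do not move. In neither case is the old roughness swept out. For $F<0$, on the other hand, facets form even without any drift.

Equations (5) and (6) also show that $\tilde w$ overshoots its saturation value whenever $u>0$ and $F\ne0$. The left derivative of $\mathcal G$ at $\tau=1/u$ is $u^{1/3}(\kappa_1-\kappa_2)$ for $F>0$ and $u^{1/3}\kappa_1(S-1)$ for $F<0$. Both are negative. The last region to disappear is either a fan, with the larger GUE variance, or a plateau that is older than the facets replacing it.

## Discussion and conclusion

In the original units, $u=\sqrt{v^2-2\lambda F}$ above the threshold, and the saturated roughness is

$$\tilde w^2\sim\frac35\,\kappa_1S\left(\frac{|\lambda|\Gamma^4L}{4D^2u}\right)^{2/3},$$

where $S=1$ for $\lambda F\ge0$. Unlike the stationary roughness with periodic boundaries, it depends on $\lambda$. This confirms the expectation in [2] that the nonlinearity remains visible in the stationary state.

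Part (iii) matters for measurements. The unsubtracted roughness $w$ shows the exponents (7) only when $F=0$ and $v\neq0$. In reduced units it then saturates at

$$w^2\sim\Big(\tfrac3{20}\operatorname{Var}\chi_1+\tfrac3{320}\langle\chi_1\rangle^2\Big)(L/v)^{2/3}\approx0.255\,(L/v)^{2/3}.$$

For any other $F$ with $u>0$, the facets give $w\propto L$. Discretizing (1) generally shifts $F$, so this may be why the numerical tests mentioned in [2] were inconclusive.

The theorem does not describe the height statistics exactly at the fronts, times $t\gg L$ when $u=0$, or higher dimensions. For $v^2<2\lambda F$ one expects the standard KPZ exponents to return at times of order $L^{3/2}$, but this is not proved here.

In conclusion, the mechanism found by Pruessner for the linear equation operates in the KPZ equation exactly when $v^2>2\lambda F$. It then yields $\alpha=\beta=1/3$ and $z=1$, with the scaling functions (5) and (6) and with GOE Tracy-Widom fluctuations in the saturated state.

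## References

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] G. Pruessner, Phys. Rev. Lett. **92**, 246101 (2004); arXiv:cond-mat/0404007.

[3] S. Cheang and G. Pruessner, arXiv:1008.0119.

[4] B. Derrida, J. L. Lebowitz, E. R. Speer and H. Spohn, Phys. Rev. Lett. **67**, 165 (1991); J. Phys. A **24**, 4805 (1991).

[5] J. Krug, Adv. Phys. **46**, 139 (1997), Sec. 4.6.4.

[6] G. T. Barkema, P. L. Ferrari, J. L. Lebowitz and H. Spohn, Phys. Rev. E **90**, 042116 (2014).

[7] A. Shapira and K. J. Wiese, J. Stat. Mech. (2023) 063202.

[8] W. FitzGerald and J. Warren, Probab. Theory Relat. Fields **178**, 121 (2020).

[9] I. Corwin and H. Shen, Commun. Pure Appl. Math. **71**, 2065 (2018).

[10] X. Zhang, arXiv:2602.17992; see also *Half-space KPZ equation in the bulk*, arXiv:2612.22858.

[11] F. Family and T. Vicsek, J. Phys. A **18**, L75 (1985).

[12] M. Gerencsér and M. Hairer, Probab. Theory Relat. Fields **173**, 697 (2019).

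[13] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994); **177**, 727 (1996). The tabulated moments used here are $\langle\chi_1\rangle\approx-1.2065$, $\operatorname{Var}\chi_1\approx1.6078$ and $\operatorname{Var}\chi_2\approx0.8132$; see F. Bornemann, Markov Process. Relat. Fields **16**, 803 (2010).

[14] T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Seppäläinen, arXiv:2208.11255.

[15] I. Corwin and P. Ghosal, Duke Math. J. **169**, 1329 (2020); Electron. J. Probab. **25**, 66 (2020).

[16] J. Quastel and S. Sarkar, J. Amer. Math. Soc. **36**, 251 (2023); B. Virág, arXiv:2008.07241; X. Wu, arXiv:2301.00547. For the identification of the limits see K. Matetski, J. Quastel and D. Remenik, Acta Math. **227**, 115 (2021).

[17] H. Widom, J. Stat. Phys. **115**, 1129 (2004); R. Basu, O. Busani and P. L. Ferrari, Commun. Math. Phys. **398**, 1171 (2023).

[18] I. Corwin, P. L. Ferrari and S. Péché, Ann. Inst. H. Poincaré Probab. Statist. **48**, 134 (2012).
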